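\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\markov}{ - \!\!\circ\!\! - }
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\oL}{\overline{\mathcal{L}}}
\newcommand{\oX}{\overline{\mathcal{X}}}
\newcommand{\SW}{\mathsf{SW}}

\begin{document}

\title{A Simple Proof of the Classification of Functions\\ in Multiterminal Distributed Computing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Watanabe proved a general converse theorem for the distributed computation of informative functions of smooth sources. He used it to determine the symbol-wise functions whose rate region is the Slepian-Wolf region for every smooth source. We give short, self-contained proofs of both theorems. The converses follow from one inequality, obtained by comparing the source with a sample from its posterior distribution at one coordinate where they differ. The inequality bounds the block error probability directly, so the given encoders are kept and no binning is needed. For the necessity part of the classification, a noisy-codeword construction replaces the appeal to the theorem of Han and Kobayashi.
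\end{abstract}

\section{Introduction}

In distributed computing, $L$ terminals encode correlated sources separately, and a decoder must find the value of a function of those sources. The Slepian-Wolf (SW) region \cite{SW} is always achievable, and K\"orner and Marton \cite{KM} showed that some functions can be computed at smaller rates. Han and Kobayashi \cite{HK} asked which symbol-wise functions never allow such a saving. They answered the question for two terminals and i.i.d.\ sources of full support. Kuzuoka and Watanabe \cite{KW15} answered it for two terminals and the larger class of smooth sources.

Watanabe \cite{W} treated any number of terminals. His general theorem \cite[Theorem 1]{W} identifies information that a code must convey when the function is informative and induces conditional independence. His classification theorem \cite[Theorem 3]{W} says that the SW region is optimal for all smooth sources exactly when the function is a pseudo identity. The proofs in \cite{W} are the only ones we know. We reprove both theorems, under the same hypotheses, with three simplifications.

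\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
\item The converse in \cite{W}, like its predecessor in \cite{KW17}, estimates the source one symbol at a time. It then bounds the fraction of wrong symbols, corrects them with an additional binning code, and lets the additional rate tend to zero. Lemma \ref{lem:key} below replaces all of these steps. It shows that the original messages already determine the whole block.

\item The sufficiency part of the classification is obtained in \cite{W} by applying the general theorem recursively to product functions, checking conditional independence in each round. Here it is successive decoding with Lemma \ref{lem:key}.

\item The necessity part in \cite{W} quotes a theorem of \cite{HK}, which rests on K\"orner-Marton type linear coding. We give a direct example in which each terminal only lists the positions hit by noise.
\end{enumerate}

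Several ingredients are borrowed. Changing one symbol of the side information to tell apart two sequences with the same codeword goes back to Ahlswede and Csisz\'ar \cite{AC} and El Gamal \cite{EG}, and was adapted to smooth sources in \cite{KW15}. Sampling from the posterior is a standard device; see \cite{CH,YAG}. Using conditional independence as a substitute for side information is the idea of \cite{W}, and the short achievability argument with types is that of \cite{KW17,W}. Our example combines Gilbert's greedy code \cite{G} with the idea, from \cite{KW15,W}, of concatenating one confusable pair of symbols for each terminal. The main new step is the observation that the source and its posterior sample have a joint law that is again smooth in the side information. This allows the coordinate to be chosen \emph{after} the two sequences.

\subsection*{Organization of Paper}

Section \ref{sec:problem} fixes the model and Section \ref{sec:overview} explains the idea on an example. The general theorem is proved in Section \ref{sec:general} and the classification in Section \ref{sec:smooth}. Section \ref{sec:conclusion} concludes, and the appendix verifies two elementary facts about guessing.

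\subsection*{Notations}

All random variables take finitely many values. Logarithms are binary, $h$ is the binary entropy, and $[1:n]=\{1,\dots,n\}$. Replacing the $i$th symbol of $\bm y\in\cY^n$ by $b$ gives the sequence $b\bm y^{(-i)}$. We call $\{b\bm y^{(-i)}:b\in\cY\}$ an \emph{$i$-line}; for each $i$, the $i$-lines partition $\cY^n$. The least error probability in guessing $U$ from $W$ is
\[
 e(U|W):=\min_g\Pr(g(W)\neq U).
\]
The only results used without proof are the weak law of large numbers and the standard estimate
\begin{equation}\label{eq:ball}
 \sum_{j\le\alpha n}\binom nj\le 2^{nh(\alpha)},\qquad 0\le\alpha\le 1/2 .
\end{equation}

\section{Problem Formulation}\label{sec:problem}

Let $\cL=\{1,\dots,L\}$. Terminal $\ell$ observes $X_\ell^n\in\cX_\ell^n$. A subscript $\cA\subseteq\cL$ denotes the tuple of components in $\cA$, and $\cX_\emptyset$ is a single point. A source $\bm X_\cL=\{X_\cL^n\}_{n\ge1}$ has an arbitrary distribution for each $n$.

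Let $\bm f=\{f_n\}_{n\ge1}$ be a sequence of functions on $\cX_\cL^n$, and put $Z_n=f_n(X_\cL^n)$. A code consists of encoders $\varphi_n^{(\ell)}:\cX_\ell^n\to\cM_n^{(\ell)}$ and a decoder $\psi_n$. Its messages are $M_\ell=\varphi_n^{(\ell)}(X_\ell^n)$, and its error probability is $\varepsilon_n=\Pr(\psi_n(M_\cL)\ne Z_n)$.

\begin{definition}[Rate Region]
The region $\cR(\bm X_\cL|\bm f)$ consists of the tuples $(R_\ell:\ell\in\cL)$ for which some sequence of codes has $\varepsilon_n\to0$ and $\limsup_n\frac1n\log|\cM_n^{(\ell)}|\le R_\ell$ for all $\ell$. We write $\cR(\bm X_\cL|\bm f,\bm g)$ when two functions must both be computed, and $\cR_\SW(\bm X_\cL)$ for the region of the identity function.
\end{definition}

Clearly $\cR_\SW(\bm X_\cL)\subseteq\cR(\bm X_\cL|\bm f)$ for every $\bm f$.

\begin{definition}[Smooth Source \cite{KW15}]
The source is \emph{smooth} if there is a constant $q\in(0,1)$ such that $P_{X_\cL^n}(\bm x)\ge qP_{X_\cL^n}(\hat{\bm x})$ for every $n$ and all $\bm x,\hat{\bm x}\in\cX_\cL^n$ that differ at exactly one time index.
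\end{definition}

A smooth source gives positive probability to every sequence. Throughout, we put
\[
 K:=2|\cX_\cL|/q^3,
\]
which does not depend on $n$.

\section{An Overview of The Approach}\label{sec:overview}

Suppose that $(X,Y)$ is a smooth pair of binary $n$-sequences. The decoder knows $Y$ and a message $M=\varphi(X)$, and computes the bitwise AND $X\wedge Y$ with error probability $\varepsilon$. The method of \cite{KW17} fixes a coordinate $i$ and recovers $X_i$ with error probability $O(\varepsilon)$. A union bound over $i$ would cost a factor $n$, which is why a correcting code is added there.

Instead, draw $X'$ from the posterior distribution of $X$ given $(M,Y)$. The decoder cannot tell $(X',Y)$ from $(X,Y)$, so $X'\wedge Y\ne X\wedge Y$ has probability at most $2\varepsilon$. Now condition on two distinct values of $X$ and $X'$, and only then pick a coordinate $i$ where they differ. By smoothness, $Y_i=1$ still has conditional probability at least $q^3/2$, and in that event the two function values differ. Hence $\Pr(X'\neq X)\le4\varepsilon/q^3$. Only one coordinate is used for each pair, so no factor $n$ appears.

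\section{General Result}\label{sec:general}

Let $\oX_\ell$ be a partition of $\cX_\ell$ for each $\ell$, and let $[x_\ell]$ be the class containing $x_\ell$. Brackets act componentwise on tuples and sequences. The \emph{local function} $\bm f_{\oX_\cL}$ maps $\bm x_\cL$ to $[\bm x_\cL]$. The following two definitions are those of \cite{W}.

\begin{definition}[Informative Function]
For $\cA\subseteq\cL$, the function $f_n$ is \emph{semi $\oX_\cA$-informative} if for each $i\in[1:n]$ there is a map $\xi^{(i)}$ with
\begin{equation}\label{eq:inf}
 \xi^{(i)}\Big(\big(f_n(\bm x,b\bm y^{(-i)}):b\in\cX_{\cA^c}\big)\Big)=[x_i]
 \qquad\text{for all }\bm x\in\cX_\cA^n,\ \bm y\in\cX_{\cA^c}^n .
\end{equation}
It is \emph{$\oX_\cA$-informative} if, in addition, its value is unchanged whenever one argument $\bm x_\ell$ with $\ell\in\cA$ is replaced by a permutation $\sigma(\bm x_\ell)$ of it such that $[\sigma(\bm x_\ell)]=[\bm x_\ell]$. The sequence $\bm f$ has either property if every $f_n$ does.
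\end{definition}

\begin{definition}[Conditional Independence]
Let $\oL$ be a partition of $\cL$ into at least two parts. The sequence $\bm f$ \emph{induces conditional independence} for $(\bm X_\cL,\oL)$ if there are random variables $S_n$ and maps $\gamma_n$ such that
\[
 X_\cA^n\markov S_n\markov X_{\cA^c}^n\quad\text{for all }\cA\in\oL,
 \qquad\text{and}\qquad
 \mu_n:=\Pr(\gamma_n(Z_n)\ne S_n)\to0 .
\]
\end{definition}

\begin{theorem}[{\cite[Theorem 1]{W}}]\label{thm:general}
Let $\bm X_\cL$ be smooth, and let $\bm f$ induce conditional independence for $(\bm X_\cL,\oL)$. If $\bm f$ is semi $\oX_\cA$-informative for every $\cA\in\oL$, then
\begin{equation}\label{eq:semi}
 \cR(\bm X_\cL|\bm f)=\cR(\bm X_\cL|\bm f,\bm f_{\oX_\cL}).
\end{equation}
If $\bm f$ is $\oX_\cA$-informative for every $\cA\in\oL$, then
\begin{equation}\label{eq:full}
 \cR(\bm X_\cL|\bm f)=\cR(\bm X_\cL|\bm f_{\oX_\cL}).
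\end{equation}
\end{theorem}

The recursive corollaries in \cite{W} are repeated applications of \eqref{eq:semi}. The results there on two terminals and on i.i.d.\ sources follow by checking the hypotheses, and those checks are unaffected by the change of proof.

We use two elementary facts, verified in the appendix.

\begin{lemma}\label{lem:guess}
(a) If $U\markov W\markov W'$, and in particular if $W'$ is a function of $W$, then $e(U|W)\le e(U|W')$.

(b) $e(U,V|W)\le e(U|W)+e(V|U,W)$.
\end{lemma}

\subsection{The Key Inequality}

\begin{lemma}\label{lem:key}
Let the source be smooth, and let $f_n$ be semi $\oX_\cA$-informative for a nonempty $\cA\subseteq\cL$. Then every code for $f_n$ satisfies
\[
 e\big([X_\cA^n]\,\big|\,M_\cA,X_{\cA^c}^n\big)\le K\varepsilon_n .
\]
\end{lemma}

\begin{proof}
Write $X=X_\cA^n$, $Y=X_{\cA^c}^n$, $\cY=\cX_{\cA^c}$ and $M=M_\cA=\varphi(X)$. Given $(M,Y)$, draw $X'$ from $P_{X|MY}$, independently of $X$. Then $(X',Y)$ has the same distribution as $(X,Y)$ and produces the same $L$ messages. The common output of the decoder differs from each of $f_n(X,Y)$ and $f_n(X',Y)$ with probability $\varepsilon_n$, so
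\begin{equation}\label{eq:two}
 \Pr\big(f_n(X,Y)\ne f_n(X',Y)\big)\le2\varepsilon_n .
\end{equation}

Fix $\bm x,\bm x'$ with $\varphi(\bm x)=\varphi(\bm x')=m$ and $[\bm x]\ne[\bm x']$, and put
\[
 Q(\bm y):=P_{XX'Y}(\bm x,\bm x',\bm y)
 =\frac{P_{XY}(\bm x,\bm y)\,P_{XY}(\bm x',\bm y)}{\sum_{\bm x''\in\varphi^{-1}(m)}P_{XY}(\bm x'',\bm y)} .
\]
When one symbol of $\bm y$ changes, each factor of the numerator changes by a factor in $[q,1/q]$, and so does the denominator. Hence $Q(\bm y)\le q^{-3}Q(\hat{\bm y})$ for any two points on a line.

Choose $i$ with $[x_i]\ne[x'_i]$. By \eqref{eq:inf}, every $i$-line contains a point $\hat{\bm y}$ with $f_n(\bm x,\hat{\bm y})\ne f_n(\bm x',\hat{\bm y})$. The sum of $Q$ over that line is at most $|\cY|q^{-3}Q(\hat{\bm y})$. Summing over the $i$-lines, and then over the pairs $(\bm x,\bm x')$, gives
\[
 \Pr([X]\ne[X'])\le\frac{|\cY|}{q^3}\Pr\big(f_n(X,Y)\ne f_n(X',Y)\big)\le K\varepsilon_n ,
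\]
where the last step is \eqref{eq:two}. Since $[X]\markov(M,Y)\markov[X']$, Lemma \ref{lem:guess}(a) shows that $e([X]|M,Y)\le\Pr([X]\ne[X'])$.
\end{proof}

\subsection{Proof of Converse Part of Theorem \ref{thm:general}}

Take codes for $\bm f$ with $\varepsilon_n\to0$, and let $\cA\in\oL$. Both $[X_\cA^n]$ and $M_\cA$ are functions of $X_\cA^n$, so conditional independence gives
\[
 [X_\cA^n]\markov(M_\cA,S_n)\markov(M_\cA,X_{\cA^c}^n).
\]
By Lemma \ref{lem:guess}(a) and Lemma \ref{lem:key},
\[
 e\big([X_\cA^n]\,\big|\,M_\cA,S_n\big)\le e\big([X_\cA^n]\,\big|\,M_\cA,X_{\cA^c}^n\big)\le K\varepsilon_n .
\]
The maps $\psi_n$ and $\gamma_n\circ\psi_n$ show that $e(Z_n,S_n|M_\cL)\le\varepsilon_n+\mu_n$. Guess $(Z_n,S_n)$ first, and then each of the at most $L$ tuples $[X_\cA^n]$. Lemma \ref{lem:guess} yields
\begin{equation}\label{eq:main}
 e\big(Z_n,[X_\cL^n]\,\big|\,M_\cL\big)\le(1+LK)\varepsilon_n+\mu_n\to0 .
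\end{equation}
Thus the same encoders compute both $\bm f$ and $\bm f_{\oX_\cL}$. This proves the inclusion $\subseteq$ in \eqref{eq:semi} and in \eqref{eq:full}. \hfill$\square$

\subsection{Proof of Achievability Part of Theorem \ref{thm:general}}

The inclusion $\supseteq$ in \eqref{eq:semi} is trivial. For \eqref{eq:full}, suppose that $\bm x_\ell$ and $\hat{\bm x}_\ell$ have the same type (symbol counts) and that $[\bm x_\ell]=[\hat{\bm x}_\ell]$. Then one is obtained from the other by permuting, for each class, the positions occupied by that class. Applying the invariance of $f_n$ to one terminal at a time, we see that $f_n(\bm x_\cL)$ is determined by $[\bm x_\cL]$ and the $L$ types. A code for $\bm f_{\oX_\cL}$ therefore becomes a code for $\bm f$ when each terminal appends its type. This costs $O(\log n)$ bits and leaves the rates unchanged. \hfill$\square$

\section{Classification for Smooth Sources}\label{sec:smooth}

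Let $f$ be a function on $\cX_\cL$, and let $\bm f=\{f^n\}$ apply it symbol by symbol. For $\cA\subseteq\cL$, define the projected function
\[
 f_\cA(x_\cA):=\big(f(x_\cA,b):b\in\cX_{\cA^c}\big),
\]
and let $\tilde\cA$ be the set of components that it fails to determine:
\[
 \tilde\cA:=\{\ell\in\cA:\ f_\cA(x_\cA)=f_\cA(\hat x_\cA)\text{ for some }x_\cA,\hat x_\cA\text{ with }x_\ell\ne\hat x_\ell\}.
\]
In the notation of \cite{W}, this is $\bigcup_{\bm v}\mathtt{span}f_\cA^{-1}(\bm v)$.

\begin{definition}[Pseudo Identity \cite{W}]
The function $f_\cA$ is a \emph{pseudo identity} if it is injective, or if $\tilde\cA\subsetneq\cA$ and the functions $f_{\tilde\cA}$ and $f_{\{\ell\}}$, $\ell\in\cA\setminus\tilde\cA$, are all pseudo identities.
\end{definition}

\begin{theorem}[{\cite[Theorem 3]{W}}]\label{thm:class}
The equality $\cR(\bm X_\cL|\bm f)=\cR_\SW(\bm X_\cL)$ holds for every smooth source if and only if $f=f_\cL$ is a pseudo identity.
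\end{theorem}

We first unroll the definition. The function $f_\cA$ is injective exactly when $\tilde\cA=\emptyset$. The condition on $f_{\{\ell\}}$ is automatic, as noted in \cite{W}: two symbols with the same image under $f_{\{\ell\}}$, completed by identical components on $\cA\setminus\{\ell\}$, would put $\ell$ in $\tilde\cA$. Now consider the decreasing chain
\[
 \cA_0=\cL,\qquad \cA_{j+1}=\tilde\cA_j .
\]
If $f$ is a pseudo identity, the chain reaches $\emptyset$ in at most $L$ steps. Otherwise it stops at a nonempty set $\cA$ with $\tilde\cA=\cA$.

\subsection{Proof of ``if'' part of Theorem \ref{thm:class}}

Take a smooth source and codes for $\bm f$ with $\varepsilon_n\to0$. For a nonempty $\cA_j$, give the terminals in $\cA_j\setminus\cA_{j+1}$ the partition into singletons, and those in $\cA_{j+1}$ the partition with one class. The list in \eqref{eq:inf} contains $f_{\cA_j}(x_i)$, which determines $[x_i]$ by the definition of $\cA_{j+1}$. So $f^n$ is semi $\oX_{\cA_j}$-informative, and Lemma \ref{lem:key} gives
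\[
 e\big(X^n_{\cA_j\setminus\cA_{j+1}}\,\big|\,M_{\cA_j},X^n_{\cA_j^c}\big)\le K\varepsilon_n .
\]
The layers $\cA_j\setminus\cA_{j+1}$ partition $\cL$, and $\cA_j^c$ is the union of the earlier layers. Guessing the layers in order, we obtain from Lemma \ref{lem:guess} that
\begin{equation}\label{eq:sw}
 e(X_\cL^n|M_\cL)\le LK\varepsilon_n\to0 .
\end{equation}
Hence the same encoders form an SW code. \hfill$\square$

\subsection{Proof of ``only if'' part of Theorem \ref{thm:class}}

Let $\cA\ne\emptyset$ satisfy $\tilde\cA=\cA$. Put $r=|\cA|$ and $N=\lfloor n/r\rfloor$. For each $k\in\cA$, choose symbols $a^{k,0},a^{k,1}\in\cX_\cA$ that have the same image under $f_\cA$ and differ in component $k$. We build a smooth source in which the terminals of $\cA$ share a hidden word that $f$ does not need.

\emph{The codewords.} Let $\cT\subseteq\{0,1\}^N$ be a maximal set whose pairwise Hamming distances exceed $N/4$. The balls of radius $N/4$ around its points cover $\{0,1\}^N$. By \eqref{eq:ball}, $|\cT|\ge2^{\kappa N}$ with $\kappa=1-h(1/4)>0$. For $t\in\cT$, form $\bm c(t)\in\cX_\cA^n$ by listing the symbols $a^{k,t_j}$, $(k,j)\in\cA\times[1:N]$, in a fixed order and padding with a fixed symbol. Then:
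\begin{itemize}
\item[(P1)] For each position $i$, the value $f_\cA(c_i(t))$ does not depend on $t$.
\item[(P2)] For each $\ell\in\cA$ and $t\ne t'$, the $\ell$th components of $\bm c(t)$ and $\bm c(t')$ differ in more than $N/4$ positions. Indeed, they differ at position $(\ell,j)$ whenever $t_j\ne t'_j$.
\end{itemize}

\emph{The source.} Fix $0<\eta<1/(16r)$, and let $T$ be uniform on $\cT$. Obtain $X_\cA^n$ from $\bm c(T)$ by replacing each symbol independently, with probability $\eta$, by a uniform symbol of $\cX_\cA$. Let $X_{\cA^c}^n$ be uniform and independent of everything else. Given $T$, the smoothness inequality holds with $q=\eta/|\cX_\cA|$, and averaging over $T$ preserves it. So the source is smooth.

Let $G$ be the event that at most $2\eta n$ symbols are replaced; then $\Pr(G)\to1$. For large $n$ we have $2\eta n<N/8$. By (P2), on $G$ each terminal in $\cA$ can find $T$ from its own sequence by nearest-neighbor decoding.

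\emph{A code for $\bm f$.} The terminals outside $\cA$ send their whole sequences. Terminal $\ell\in\cA$ decodes $T$ and sends the triple $(i,X_{\ell,i},c_i(T))$ for every $i$ with $X_{\ell,i}\ne c_{\ell,i}(T)$. If there are more than $2\eta n$ such positions, it sends the empty list. By \eqref{eq:ball}, its rate is at most
\[
 \rho(\eta):=h(2\eta)+4\eta\log|\cX_\cA| .
\]
Assume $G$, and consider a position $i$. If some terminal reports $i$, the decoder knows $c_i(T)$ and all deviations from it, hence $X_{\cA,i}$. If none does, then $X_{\cA,i}=c_i(T)$, and $f_\cA(X_{\cA,i})$ is known by (P1). In both cases the decoder has $f_\cA(X_{\cA,i})$ and $X_{\cA^c,i}$, which give $f(X_{\cL,i})$. So $\cR(\bm X_\cL|\bm f)$ contains a tuple with $\sum_{\ell\in\cA}R_\ell=r\rho(\eta)$.

\emph{A bound for SW codes.} An SW code, followed by nearest-neighbor decoding, finds $T$ with probability tending to one. Given $X_{\cA^c}^n$, the word $T$ is still uniform, while its estimate takes at most $\prod_{\ell\in\cA}|\cM_n^{(\ell)}|$ values. The success probability is thus at most $2^{-\kappa N}\prod_{\ell\in\cA}|\cM_n^{(\ell)}|$. Hence every tuple in $\cR_\SW(\bm X_\cL)$ satisfies $\sum_{\ell\in\cA}R_\ell\ge\kappa/r$.

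Since $\rho(\eta)\to0$ as $\eta\to0$, we may choose $\eta$ with $r\rho(\eta)<\kappa/r$. For this source the two regions differ. \hfill$\square$

\begin{remark}
The source obtained in \cite{W} through \cite{HK} is block i.i.d., whereas ours is not. Theorem \ref{thm:class} asks only for a smooth source, and this freedom is what makes linear codes unnecessary.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

We have derived the general converse of \cite{W} and the sufficiency part of its classification from a single inequality, and the necessity part from an explicit source. The argument also gives more than the equality of rate regions. The bounds \eqref{eq:main} and \eqref{eq:sw} hold at every blocklength and for the original encoders. In particular, for a pseudo identity and a smooth source, the optimal error probabilities for computing the function and for reproducing the source, at any given message sizes, differ by at most the constant factor $LK$. The classification for i.i.d.\ sources with more than two terminals, left open in \cite{W}, is not addressed here.

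\appendix[Proof of Lemma \ref{lem:guess}]

(a) Given $W=w$, any guess $g(W')$ is independent of $U$. It is therefore correct with probability at most $\max_uP_{U|W}(u|w)$, and the best guess from $W$ attains this value.

(b) Let $g_1$ and $g_2$ attain $e(U|W)$ and $e(V|U,W)$. The guess $\big(g_1(W),g_2(g_1(W),W)\big)$ equals $(U,V)$ unless $g_1(W)\ne U$ or $g_2(U,W)\ne V$. The union bound finishes the proof. \hfill$\square$

\end{document}
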